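\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\M}{{\mathcal{M}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\eg}{\operatorname{eg}}

\begin{document}

\title[A linear genus bound for partial triangulations]
{A linear genus bound for contraction-minimal partial triangulations of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{MSC2020 {\it Mathematics Subject Classification.} 05C10, 52C25}

\begin{abstract}
Power has shown that a connected compact 2-manifold carries only finitely many contraction-minimal cellular graphs that are $(3,6)$-tight or $(3,3)$-tight. It is shown here that such a graph has at most $Cg$ vertices, where $g\geq 1$ is the Euler genus and $C$ is an absolute constant. The same bound holds for $(3,\alpha)$-tight graphs for all $\alpha\leq 6$, and there is a version for sparse graphs that are not tight. The linear order is best possible, $C$ is at least $7$, and the number of contraction-minimal $(3,6)$-tight graphs is $g^{\Theta(g)}$.
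\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a finiteness theorem of Power \cite[Theorem 6.6]{pow}.

\begin{thm}\label{t:power}
For a connected compact 2-manifold $\M$, each of the families $\F(\M,6)$ and $\F(\M,3)$ has only finitely many contraction-minimal members.
\end{thm}

Here $\F(\M,\alpha)$ is the family of $(3,\alpha)$-tight simple graphs that are cellularly embedded in $\M$. For $\alpha=6,3$ it is also the family defined by the higher genus girth inequalities \cite[Theorem 5.7]{pow}. The proof in \cite{pow} is an induction on the genus, modelled on the proof of Barnette and Edelson \cite{bar-ede} for triangulations, and it states no bound for the size of the minimal graphs. We determine the order of growth of this size.

\begin{thm}\label{t:main}
There is an absolute constant $C$ with the following property. If $\alpha\leq 6$ is an integer and $\M$ is a connected compact 2-manifold of Euler genus $g\geq 1$, then every contraction-minimal graph in $\F(\M,\alpha)$ has at most $Cg$ vertices.
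\end{thm}

Every graph in $\F(\M,\alpha)$ has at least $(g+\alpha-1)/2$ vertices, so for each fixed $\alpha$ the order is optimal. Tightness is not essential, and Theorem \ref{t:sparse} bounds the size of any contraction-minimal $(3,\alpha)$-sparse graph linearly in the genus and the total length of the nontriangular faces. We do not find the best value of $C$. The value given by the proof is very large, while Example \ref{e:seven} shows that $C\geq 7$. Also, we do not treat the larger families of \cite[Section 4]{pow}, in which only the planar type girth inequalities are imposed.

The terminology is as follows. Surfaces are connected, compact and without boundary, and the Euler genus is $g=2-\chi(\M)$. An embedded graph is \emph{cellular} if its faces are open discs, and embedded graphs are counted up to homeomorphism. The \emph{freedom count} of a graph $H$ is $f(H)=3|V(H)|-|E(H)|$. A simple graph $G$ is \emph{$(3,\alpha)$-sparse} if $f(H)\geq\alpha$ for each subgraph $H$ with at least 3 vertices, and \emph{$(3,\alpha)$-tight} if also $f(G)=\alpha$. If an edge $e$ lies on two facial 3-cycles and on no other 3-cycle, then collapsing $e$ and its two faces gives a simple cellular graph $G/e$ with the same freedom count. The reverse move is a \emph{vertex splitting}. A sparse cellular graph is \emph{contraction-minimal} if there is no such edge for which $G/e$ is again $(3,\alpha)$-sparse.

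For $\alpha=6-3g$ the family $\F(\M,\alpha)$ consists of the triangulations of $\M$. In this case a linear bound is due to Nakamoto and Ota \cite{nak-ota}, and Joret and Wood \cite{jor-woo} have reduced it to $13g-4$. We do not improve their constant. Linear bounds are also known for triangulated surfaces with boundary \cite{bou-et-al}, for braced triangulations of the sphere \cite{cru-kas-kit-sch} and, with $k$ fixed, for $k$-irreducible triangulations of orientable surfaces \cite{del-fon-mes}. In all these settings a contraction is obstructed by a short cycle. For a sparse graph the obstacle may be an arbitrary tight or nearly tight subgraph, with boundary walks whose length is of order $g$. Such obstacles were analysed for the torus with one nontriangular face by Cruickshank, Kitson and Power \cite{cru-kit-pow}, and for the projective plane by Kastis and Power \cite{kas-pow}, leading to complete lists of the minimal $(3,6)$-tight graphs. We know of no earlier estimate for general genus.

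The proof does not use Theorem \ref{t:power}. From \cite{nak-ota} and \cite{jor-woo} we take the strategy of counting vertices of degree at most 6 by means of the additivity of the Euler genus. Maximal laminar families are a standard device in combinatorial optimisation (see Jain \cite{jai}), and families of tight sets that pairwise share at most two vertices are familiar in rigidity theory (see Jackson and Jord\'an \cite{jac-jor}).

\medskip

\noindent\emph{Proof scheme.} By Euler's formula it is enough to count the vertices of degree at most 6 that lie only on triangular faces. In Section \ref{s:sparse} we show that, for any vertex set $A$, few vertices have two neighbours in $A$. So we seek a set $A$ of size $O(g)$ that contains each of the vertices in question, or two of its neighbours. In Section \ref{s:local} we show that such a vertex $v$ either is the crossing point of two 3-cycles, or has two nonadjacent neighbours in a tight set that avoids $v$. The first possibility is handled by homology. For the second, in Section \ref{s:tree} we arrange tight sets in a tree with $O(g)$ leaves. Each pair of neighbours that is needed is then charged to a branching of the tree or to a drop in Euler characteristic. Section \ref{s:main} completes the proof and gives the lower bounds.

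\section{Sparse graphs and triangulated discs}\label{s:sparse}

A \emph{hole} of a cellular graph is a face whose boundary walk has length at least 4. Let $h$ be the number of holes and $b$ the sum of their lengths. Euler's formula gives
\begin{equation}\label{e:euler}
b-3h=3g+f(G)-6 .
\end{equation}
Until the end of the proof of Theorem \ref{t:sparse}, $\alpha\leq6$ is an integer and $G=(V,E)$ is a contraction-minimal $(3,\alpha)$-sparse cellular graph in $\M$, with $|V|\geq5$ and $g+h>0$. All constants implied by $O(\cdot)$ are absolute.

For $X\subseteq V$ write $f(X)=f(G[X])$, and call $s(X)=f(X)-\alpha$ the \emph{slack} of $X$. The slack is at least $0$, $-1$ or $-3$ according as $|X|\geq3$, $|X|=2$ or $|X|=1$. Adding to $X$ a vertex with $j$ neighbours in $X$ changes the slack by $3-j$. If $c(X,Y)$ is the number of edges between $X\backslash Y$ and $Y\backslash X$ then
\begin{equation}\label{e:uncross}
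s(X\cup Y)+s(X\cap Y)=s(X)+s(Y)-c(X,Y).
\end{equation}

A set $X$ is \emph{tight} if $|X|\geq3$ and $s(X)=0$. A tight set of size 3 is a 3-cycle, and in a larger tight set every vertex has at least 3 neighbours. Two sets meet \emph{thinly} if they share at most 2 vertices, and \emph{thickly} otherwise. Let $X,Y$ be tight. By \eqref{e:uncross},
\begin{equation}\label{e:twotight}
f(X\cap Y)+c(X,Y)\leq\alpha .
\end{equation}
If they meet thickly then $X\cap Y$ and $X\cup Y$ are tight and $c(X,Y)=0$. If they meet thinly then $\alpha\geq0$ and $c(X,Y)\leq6$, and they are disjoint if $\alpha=0$.

Recall that a simple planar graph with at least 3 vertices has $f\geq6$. Write $\eg(H)$ for the least Euler genus of a surface in which $H$ embeds. We use the following theorem of Archdeacon \cite{arc} and Miller \cite{mil}, in the form given in \cite[Lemma 2]{jor-woo}.

\begin{thm}\label{t:additive}
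If the graphs $H_1,H_2$ have at most two common vertices then $\eg(H_1\cup H_2)\geq\eg(H_1)+\eg(H_2)$.
\end{thm}

The obstacles to contraction are given by the next lemma. Compare \cite[Section 3]{kas-pow}.

\begin{lemma}\label{l:blocker}
Suppose that the edge $e=uv$ lies on the facial 3-cycles $uvp$ and $uvq$ and on no other 3-cycle. Then there is a set $Y$ containing $u$ and $v$, with $|Y|\geq4$, such that $s(Y)+|Y\cap\{p,q\}|\leq1$.
\end{lemma}

\begin{proof}
Some set of at least 3 vertices of $G/e$ has freedom count less than $\alpha$, and it must contain the merged vertex. If $Y$ is its preimage then this count is $f(Y)-2+|Y\cap\{p,q\}|$.
\end{proof}

A vertex is \emph{interior} if it lies on no hole. An interior vertex $v$ has degree at least 4. Indeed, $G\neq K_3$ rules out degree 2, and for degree 3 the contraction of an edge at $v$ gives the sparse graph $G-v$.

Let $R$ be a face of a subgraph of minimum degree at least 2, and suppose that $R$ contains no hole. Let $R$ contain $v_R$ vertices, $e_R$ edges and $t_R$ faces of $G$, and let its boundary walks have total length $\ell(R)$. From $v_R-e_R+t_R=\chi(R)$ and $3t_R=2e_R+\ell(R)$ we get
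\begin{equation}\label{e:fill}
3v_R-e_R=3\chi(R)-\ell(R).
\end{equation}
Here $\chi(R)\leq1$, with equality only for a disc.

\begin{lemma}\label{l:disc}
Let $D$ be a closed disc that contains no hole and is bounded by a cycle of $G$. If the cycle has length 3 then no vertex lies inside $D$. If it has length 4 then at most one does.
\end{lemma}

\begin{proof}
Call the vertices inside $D$ \emph{inner}. The case of a 4-cycle with a diagonal in $D$ reduces to that of a 3-cycle, so assume that there is no such diagonal.

We first show that an edge $e$ between inner vertices lies on a nonfacial 3-cycle. If not, it suffices for a contradiction to show that $G/e$ is sparse. Let $Y$ be a set of at least 3 vertices of $G/e$ and let $Y_0$ consist of those that are not inner. If $|Y_0|\leq2$ then $Y$ induces a planar graph and $f(Y)\geq6$. So let $|Y_0|\geq3$, and let $Y$ have $j$ vertices on the boundary of $D$. Consider the vertices of $Y$ in $D$, with the edges that join an inner vertex of $Y$ to another vertex of $Y$. This graph remains planar on adding a complete graph on the $j$ boundary vertices, if $j\leq3$, or five edges between them, if $j=4$. It follows that $f(Y)\geq f(Y_0)\geq\alpha$ if $j\leq3$, and that $f(Y)\geq f(Y_0)-1$ if $j=4$. In the latter case, by \eqref{e:fill}, $f(Y_0)-1$ is the freedom count in $G$ of $Y_0$ together with all the inner vertices, and so it is at least $\alpha$.

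Now let $D$ be a minimal disc with a boundary 3-cycle and an inner vertex. A 3-cycle through two inner vertices bounds a smaller disc and so is facial. Hence no two inner vertices are adjacent, and an inner vertex has degree at most 3, a contradiction. For a boundary 4-cycle it follows in the same way that no two inner vertices are adjacent. Each is then adjacent to all four boundary vertices, and there is room for only one.
\end{proof}

Common neighbours of a pair of vertices are counted by means of quadrilateral regions in \cite{cru-kas-kit-sch}. We do this for many pairs at once.

\begin{lemma}\label{l:twonbrs}
For $A\subseteq V$, at most $9|A|+9g+3h$ vertices outside $A$ have two or more neighbours in $A$.
\end{lemma}

\begin{proof}
Let there be $m\geq2$ such vertices, and for each of them choose a path of length 2 through it with both ends in $A$. These paths are the edges of a loopless embedded multigraph on a subset of $A$. Suppose that this has $F$ disc faces, of which $F_2$ are digons. Then $m\leq|A|+F+g$ and $3F\leq2m+F_2$.

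At most $h$ digons contain a hole. The other digons fall into maximal runs, in which consecutive digons share an edge. No run closes up, since $\M$ would then be a sphere without holes. Three consecutive digons would form a disc that has two vertices inside a boundary 4-cycle, contrary to Lemma \ref{l:disc}. So each run has at most 2 digons, and it has one more edge than it has digons. Thus $F_2\leq h+2m/3$, and $m\leq|A|+g+8m/9+h/3$.
\end{proof}

\section{Vertices of small degree}\label{s:local}

A \emph{light} vertex is an interior vertex of degree $d\leq6$. Let $v$ be light. Its neighbours form a cycle in their order around $v$, and we write $u^-,u^+$ for the vertices on either side of $u$ in this cycle. The remaining $d-3$ neighbours of $v$ are \emph{far} from $u$. The \emph{trace} of a set is its intersection with the neighbour set $N(v)$. We label $N(v)$ cyclically by $0,\dots,d-1$ and write, for example, $023$ for the trace $\{0,2,3\}$.

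\begin{definition}
A \emph{chord} at $v$ is an edge between two neighbours of $v$ that are far from each other. Two chords \emph{cross} if they have four distinct ends which alternate around $v$. An \emph{implied chord} at $v$ is a nonadjacent pair of neighbours of $v$ that lies in a tight set not containing $v$. A neighbour of $v$ is \emph{hard} if it is an end of no chord and of no implied chord.
\end{definition}

\begin{lemma}\label{l:crossing}
There is a set $A_0$ of at most $3g$ vertices such that every light vertex with crossing chords lies in $A_0$ or has two neighbours in $A_0$.
\end{lemma}

\begin{proof}
Choose at most $g$ 3-cycles whose classes in $H_1(\M;\bZ_2)$ span the classes of all the 3-cycles of $G$, and let $A_0$ be their vertex set. Crossing chords at $v$ give two 3-cycles that meet only at $v$ and have intersection number 1. Each of them has nonzero intersection number with one of the chosen cycles, and so meets $A_0$.
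\end{proof}

\subsection{Hard neighbours}
If $u$ is hard then Lemma \ref{l:blocker} applies to the edge $uv$. We fix a set $Y_u$ that contains $u$ and $v$ and satisfies $|Y_u|\geq4$ and
\begin{equation}\label{e:block}
s(Y_u)+|Y_u\cap\{u^-,u^+\}|\leq1 .
\end{equation}
Let $T$ be a set with $u\notin T$. If $u^-$ or $u^+$ lies in $T\backslash Y_u$ then its edge to $u$ counts in $c(T,Y_u)$. So by \eqref{e:uncross},
\begin{equation}\label{e:star}
s(T\cup Y_u)+s(T\cap Y_u)\leq s(T)+1-|(T\cup Y_u)\cap\{u^-,u^+\}| .
\end{equation}

\begin{lemma}\label{l:hard}
Let $u$ be hard.

(i) $Y_u$ contains at least two vertices that are far from $u$.

(ii) Let $I$ contain $v$, $u$ and a vertex far from $u$, and let its trace have size at most 3. Then $s(I)\geq1$. If the trace has size 2 and $s(I)=1$ then $|I|=3$ and $\alpha=6$.
\end{lemma}

\begin{proof}
(i) If $Y_u$ contains $r$ vertices far from $u$ then $0\leq s(Y_u\backslash\{v\})\leq r-1$ by \eqref{e:block}. If $r=1$ then $Y_u\backslash\{v\}$ is tight and $u$ is an end of an implied chord.

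(ii) If $|I|=3$ then $s(I)=7-\alpha$. Otherwise $s(I\backslash\{v\})\geq1$, as $u$ is hard, and so $s(I)\geq4-|I\cap N(v)|$.
\end{proof}

\begin{lemma}\label{l:almostfull}
Suppose that a tight set $T$ contains $v$ and omits exactly one or exactly two of its neighbours. Then one of the omitted neighbours is an end of an implied chord at $v$.
\end{lemma}

\begin{proof}
Suppose not. We may take $T$ to be maximal among the tight sets that contain $v$ and omit one of its neighbours. A vertex with 3 neighbours in $T$ can be added without loss of tightness, so the omitted set is $\{u\}$ or $\{u,u^+\}$ for some $u$. Thus $T$ contains $u^-$ and every vertex far from $u$.

If $u$ is on a chord then $T\cup\{u\}$ has negative slack if $u^+\in T$, and contradicts maximality if $u^+\notin T$. So $u$ is hard, and $Y_u$ meets $T$ thickly by Lemma \ref{l:hard}(i). By \eqref{e:star}, $T\cup Y_u$ is tight and omits $u^+$. This again contradicts maximality.
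\end{proof}

\subsection{The existence of implied chords}

\begin{prop}\label{p:local}
Let $v$ be a light vertex at which no two chords cross.

(i) There is an implied chord at $v$.

(ii) If a tight set $T$ contains $v$ and at least three, but not all, of its neighbours, then some implied chord at $v$ has an end outside $T$.
\end{prop}

\begin{proof}[Proof of (i)]
Suppose that there is no implied chord. Then the hard neighbours are those on no chord. Since the chords do not cross there is a hard neighbour. By Lemma \ref{l:almostfull},
\begin{equation}\label{e:F}
\text{$s(X)\geq1$ if $v\in X$ and $|N(v)\backslash X|\in\{1,2\}$.}
\end{equation}
By Lemma \ref{l:hard}(i), $d\geq5$. If $u$ is hard then $Y_u$ omits both $u^-$ and $u^+$, since otherwise it would be a tight set violating \eqref{e:F}.

Let $d=5$ and let $0$ be hard, so that $Y_0$ has trace $023$. If $24$ were a chord then $Y_0\cup\{4\}$ would violate \eqref{e:F}. So $2$ is hard and $Y_2$ has trace $024$. Now $s(Y_0\cap Y_2)\geq1$ by Lemma \ref{l:hard}(ii), and the edge $34$ counts in $c(Y_0,Y_2)$. Hence $s(Y_0\cup Y_2)\leq0$, contrary to \eqref{e:F}.

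Let $d=6$. We proceed in three steps.

\smallskip

\emph{Step 1. If $u$ is hard then $Y_u$ contains the vertex opposite $u$.}
Otherwise we may assume that $Y_0$ has trace $024$. If $1$ were on a chord, then adding to $Y_0$ the ends of this chord would give a set violating \eqref{e:F}. So $1$ is hard, and the trace of $Y_1$ is $134$, $145$, $1345$ or $135$. In these four cases $c(Y_0,Y_1)$ is at least $3$, $3$, $4$, $6$, and $s(Y_0\cap Y_1)$ is at least $-1$, $-1$, $-1$, $-3$. So $Y_0\cup Y_1$ violates \eqref{e:F} in the first two cases and has negative slack in the other two.

\smallskip

\emph{Step 2. Two opposite vertices are not both hard.}
Suppose that $0$ and $3$ are hard, and put $W=Y_0\cup Y_3$. The set $Y_0\cap Y_3$ has trace $03$, so its slack is at least 1 and $s(W)\leq1-c(Y_0,Y_3)$. If $W\supseteq N(v)$ then the edges $12$ and $45$ make $s(W)$ negative. So \eqref{e:F} applies to $W$, and
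\[
s(W)=1,\qquad c(Y_0,Y_3)=0,\qquad s(Y_0\cap Y_3)=1 .
\]
By Lemma \ref{l:hard}(ii), $Y_0\cap Y_3=\{v,0,3\}$ and $\alpha=6$. As $c(Y_0,Y_3)=0$ we may assume, after a reflection, that $Y_0$ has trace $023$ and $Y_3$ has trace $035$.

The pair $02$ is not a chord since $0$ is hard, $25$ is not a chord since $c(Y_0,Y_3)=0$, and $24$ is not a chord by \eqref{e:F} for $W\cup\{4\}$. So $2$ is hard, and $5\in Y_2$ by Step 1. Put $I=W\cap Y_2$. Then $s(I)\geq1$ by Lemma \ref{l:hard}(ii). If $4\in Y_2$ then the edge $34$ gives $s(W\cup Y_2)\leq0$, contrary to \eqref{e:F}. So $Y_2$ has trace $025$.

Let $P$ and $Q$ be the intersections of $I\backslash\{v\}$ with $Y_0$ and $Y_3$. Then $P\cap Q=\{0\}$ and $c(P,Q)=0$. Also $f(P)\geq6$, since $P$ contains the nonadjacent pair $02$, and $f(Q)\geq5$. Hence $f(I)=f(P\cup Q)\geq8$, that is, $s(I)\geq2$. Once more $s(W\cup Y_2)\leq0$, contrary to \eqref{e:F}.

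\smallskip

\emph{Step 3.} Let $0$ be hard. By Step 1 and a reflection we may assume that $Y_0$ contains $2$ and $3$. By Step 2, $3$ is on a chord. The pair $13$ is not a chord, by \eqref{e:F} for $Y_0\cup\{1\}$, and so $35$ is a chord. Any chord with end $4$ would cross $35$, so $4$ is hard. By Step 2, $1$ is on a chord, and this can only be $15$. Then $Y_0\cup\{1,5\}$ violates \eqref{e:F} if $4\notin Y_0$ and has negative slack if $4\in Y_0$. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of (ii)]
Suppose that every implied chord has both ends in $T$. On enlarging $T$ we may assume that
\begin{equation}\label{e:max}
\text{$s(X)\geq1$ if $X\supsetneq T$ and $N(v)\not\subseteq X$.}
\end{equation}
By Lemma \ref{l:almostfull}, $d=6$ and the trace of $T$ has size 3. By \eqref{e:max} no omitted neighbour of $v$ has 3 neighbours in $T$. So we may assume that the trace is $123$, and no chord joins $4$ or $0$ to a vertex of $T$.

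Suppose first that $04$ is not a chord. Then $4$ and $0$ are hard. If $Y_4$ met $T$ thickly then, by \eqref{e:star}, $T\cup Y_4$ would be tight and would omit $5$. So $0\in Y_4$, and $T\cap Y_4$ is $\{v,1\}$ or $\{v,2\}$. In the second case the edges $34$ and $01$ give $s(T\cup Y_4)\leq s(Y_4)-1$. Then $s(Y_4)=1$, so $5\notin Y_4$, and $T\cup Y_4$ violates \eqref{e:max}. Thus $T\cap Y_4=\{v,1\}$. By symmetry $4\in Y_0$ and $T\cap Y_0=\{v,3\}$.

Let $\epsilon=1$ if $13$ is an edge and $\epsilon=0$ otherwise. Lemma \ref{l:hard}(ii) gives $s(Y_4\cap Y_0)\geq1$, and so
\[
s(Y_4\cup Y_0)\leq s(Y_4)+s(Y_0)-1-\epsilon .
\]
The set $Y_4\cup Y_0$ meets $T$ in $\{v,1,3\}$, which has slack at least $1-\epsilon$. Therefore
\[
s(T\cup Y_4\cup Y_0)\leq s(Y_4)+s(Y_0)-2 .
\]
It follows that $Y_4$ and $Y_0$ both have slack 1, so that neither contains $5$, and that $T\cup Y_4\cup Y_0$ violates \eqref{e:max}.

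So $04$ is a chord. Any chord with end $5$ would cross it, and hence $5$ and $2$ are hard. The set $Y_5$ meets $T$ thickly, so $W=T\cup Y_5$ has $s(W)\leq s(Y_5)$. Also $W$ omits one of $4,0$. By \eqref{e:max} and \eqref{e:block}, $W$ has slack 1 and trace $1235$.

Put $j=|Y_2\cap\{4,0\}|$, which is at least 1 by Lemma \ref{l:hard}(i). The edges $34$ and $01$, together with \eqref{e:block}, show that
\[
s(Y_2)-c(X,Y_2)\leq1-j\qquad\text{for $X=T$ and for $X=W$.}
\]
If $5\in Y_2$ then $s(W\cap Y_2)\geq1$ by Lemma \ref{l:hard}(ii), and so $s(W\cup Y_2)\leq1-j$. Then $j=1$ and $W\cup Y_2$ violates \eqref{e:max}. If $5\notin Y_2$ then $j=2$. Since $s(T\cap Y_2)\geq-1$ we get $s(T\cup Y_2)\leq0$, and this violates \eqref{e:max} as well.
\end{proof}

\section{Tight sets and genus bounds}\label{s:tree}

For each light vertex $v$ and each implied chord $\{a,a'\}$ at $v$, fix an inclusion-minimal tight set that contains $a,a'$ and not $v$. We call it the \emph{witness} of this implied chord.

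\begin{lemma}\label{l:leaves}
A family of witnesses that pairwise meet thinly has $O(g)$ members.
\end{lemma}

\begin{proof}
If $\alpha\leq0$ then the members are disjoint and nonplanar, and Theorem \ref{t:additive} applies. So let $\alpha\geq1$. Then $f(X)\geq0$ for all $X$, and every nonempty subgraph has a vertex of degree at most 5.

Let the members be $X_i$, where $X_i$ is the witness of $\{a_i,a_i'\}$ at $v_i$. Let $H_i$ be the union of $G[X_i]$ and the path $a_iv_ia_i'$. This is a subdivision of a simple graph with freedom count $\alpha-1\leq5$, so it is nonplanar. For fixed $i$ there are at most 9 indices $j$ with $v_j=v_i$. There are at most 15 with $v_i\in X_j$, since $X_j$ then contains two neighbours of $v_i$ and these determine $j$. So, on keeping at least $1/49$ of the family, we may assume that the vertices $v_i$ are distinct and lie in no $X_j$. Let $m$ members remain.

Put $U_i=X_1\cup\dots\cup X_i$, with $U_0=\emptyset$, and $Q_i=X_i\cap U_{i-1}$. Choosing the order greedily, we may assume that $|Q_i|\leq2$ for $i\leq r$ and $|Q_i|\geq3$ for $i>r$. Theorem \ref{t:additive}, applied to $H_1,\dots,H_r$, gives $r\leq g$. With $c_i=c(X_i,U_{i-1})$ we have
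\[
f(U_i)=f(U_{i-1})+\alpha-f(Q_i)-c_i ,
\]
and since $f(U_m)\geq0$,
\begin{equation}\label{e:budget}
\sum_{i>r}s(Q_i)+\sum_ic_i\leq6r .
\end{equation}

Let $J$ be the set of vertices that lie in two or more members. At most $12r$ of these are ends of edges counted by some $c_i$. Let $z\in J$ be any other, and let $j<i$ be the first two indices of members containing $z$. Every edge from $z$ to $U_{i-1}$ lies in $X_j$, so $z$ has at most one neighbour in $Q_i$. Let $t_i$ vertices $z$ arise in this way for the index $i$. Then $t_i\leq2$ for $i\leq r$. For $i>r$ we have $t_i=0$ if $Q_i$ is tight, and deleting these vertices from $Q_i$ shows that $2t_i\leq f(Q_i)\leq6+s(Q_i)$ in any case. So $t_i\leq4s(Q_i)$ for $i>r$, and $|J|\leq38r$.

By \eqref{e:budget} at most $6r$ of the sets $Q_i$ with $i>r$ are not tight. To count the rest, order $J$ so that each vertex has at most 5 later neighbours. The first vertex of a tight set $Q_i\subseteq J$ has two later neighbours in $Q_i$, and these three vertices determine $i$. Hence $m\leq r+6r+10|J|\leq387g$.
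\end{proof}

\subsection{A tree of tight sets}
Call a tight set \emph{heavy} if it contains a witness. Fix a maximal family of heavy sets in which any two are nested or meet thinly. Let $\T$ be this family together with $V$, and call the members of $\T$ \emph{nodes}. The nodes that contain a given set of at least 3 vertices form a chain, so $\T$ is a tree under inclusion, with root $V$.

Let $Z$ be a node, with children $B_1,\dots,B_k$, where $k=k(Z)\geq0$. The children pairwise meet thinly. A vertex of $Z$ is \emph{covered} if it lies in a child and \emph{uncovered} otherwise. By Lemma \ref{l:leaves}, if $\T\neq\{V\}$ then $\T$ has $O(g)$ leaves. Therefore
\begin{equation}\label{e:branch}
\sum_{Z:\,k(Z)\geq2}k(Z)=O(g).
\end{equation}

\begin{lemma}\label{l:generate}
Let $X\subseteq Z$ be a heavy set that lies in no child of $Z$. Then $X$ contains every uncovered vertex of $Z$. If $k=1$ then $X$ meets the child thickly.
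\end{lemma}

\begin{proof}
Starting from $X$, repeatedly adjoin a child that meets the current set thickly and is not contained in it. This ends with a heavy set $X^+\subseteq Z$ that is nested with, or meets thinly, every node. By maximality $X^+$ is a node. It lies in no child, so $X^+=Z$. Both assertions follow.
\end{proof}

A \emph{joint} of $Z$ is a vertex that lies in two or more children. A \emph{bar} is an edge that has both ends covered and lies in no child. For $X\subseteq V$, let $\Sigma_X$ be the complex formed by $G[X]$ and the closed triangular faces with all their vertices in $X$, and let $\chi(X)$ be its Euler characteristic. In particular
\begin{equation}\label{e:chiV}
\chi(V)=2-g-h .
\end{equation}
Put $K_0=\Sigma_{B_1}\cup\dots\cup\Sigma_{B_k}$. The freedom count of a complex means that of its graph.

\begin{lemma}\label{l:joints}
If $k\geq2$ then $Z$ has at most $6k$ joints, at most $6k$ bars, and at most $18k$ edges between joints. Also
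\[
f(K_0)-\alpha\leq6(k-1),\qquad\chi(K_0)\leq\sum_i\chi(B_i)+12k .
\]
\end{lemma}

\begin{proof}
Here $\alpha\geq0$, so every set $X$ spans at most $3|X|$ edges. By Hakimi's theorem \cite{hak} this means that $G$ has an orientation with all out-degrees at most 3. For a child $B$, let $d_B(z)$ be the number of edges directed from $z$ to $B$. Then
\[
\sum_{z\in B}(3-d_B(z))=\alpha\leq6 .
\]
So at most 6 edges leave $B$, which bounds the number of bars, and at most 6 vertices of $B$ have $d_B(z)<3$. Since children meet thinly, a vertex $z$ has $d_B(z)=3$ for at most one child $B$ containing it.

For a vertex or edge $x$ of $K_0$ let $m(x)$ be the number of children containing $x$. Put $\mu_0=\sum_z(m(z)-1)$ and $\mu_1=\sum_e(m(e)-1)$. We have just shown that $\mu_0\leq6k$, which bounds the number of joints and hence the number of edges between them. Comparing each edge with its tail gives $\mu_1\leq3\mu_0$. Finally, no face lies in two children, so
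\[
f(K_0)=k\alpha-3\mu_0+\mu_1,\qquad\chi(K_0)=\sum_i\chi(B_i)-\mu_0+\mu_1 .\qedhere
\]
\end{proof}

For $k\leq1$ put $A_Z=\emptyset$. For $k\geq2$ let $A_Z$ consist of the joints, the ends of the bars and, for each child in which at most 8 vertices have an uncovered neighbour in $Z$, these vertices. By Lemma \ref{l:joints}, $|A_Z|\leq26k$.

\begin{lemma}\label{l:thin}
Let $X\subseteq Z$ be a witness that meets a child $B$ thinly. Then $A_Z$ contains every vertex of $B$ that has a neighbour in $X\backslash B$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:generate}, $k\geq2$. Let $z\in B$ be adjacent to $y\in X\backslash B$. If $y$ is covered then $z$ is a joint or $zy$ is a bar. If $y$ is uncovered then, by Lemma \ref{l:generate}, $X$ contains every uncovered vertex. So at most $|X\cap B|+c(X,B)\leq8$ vertices of $B$ have an uncovered neighbour, and $z$ is one of them.
\end{proof}

\subsection{Implied chords and Euler characteristic}
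Call a light vertex $v$ \emph{new at $Z$} if it is an uncovered vertex of $Z$, if $N(v)\subseteq Z$, and if some child of $Z$ contains two nonadjacent neighbours of $v$. Fix one such pair for each vertex that is new at $Z$, and let $P_Z$ be the set of the pairs that occur. Let $\kappa(Z)$ be the number of components of $G[Z]$ that contain no covered vertex.

\begin{lemma}\label{l:pairs}
For a node $Z$ with $k\geq1$,
\[
|P_Z|\leq2\Big(\sum_i\chi(B_i)-\chi(Z)+\kappa(Z)\Big)+O(k-1),
\]
where the last term is zero when $k=1$.
\end{lemma}

\begin{proof}
For each pair $\{a,a'\}$ in $P_Z$ choose one new vertex $v$ that was assigned this pair. Let $S$ be the set of the chosen vertices, and let $K$ be the union of $K_0$ and the paths $ava'$. Then $|S|=|P_Z|$ and
\[
\chi(K)=\chi(K_0)-|S|,\qquad f(K)=f(K_0)+|S| .
\]
Let $R_1,\dots,R_m$ be the components of $\M\backslash K$ that are contained in $\Sigma_Z$. A mod 2 relative 2-cycle of the pair $(\Sigma_Z,K)$ is a set of faces which, with any face, contains its neighbour across each edge not in $K$. It therefore corresponds to a union of some of the regions $R_j$. So $H_2(\Sigma_Z,K;\bZ_2)$ has dimension at most $m$. The group $H_0(\Sigma_Z,K;\bZ_2)$ has dimension at most $\kappa(Z)$. Hence
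\begin{equation}\label{e:chi}
\chi(Z)\leq\chi(K_0)-|S|+m+\kappa(Z).
\end{equation}

The graph of $K$ is simple and has minimum degree at least 2. By \eqref{e:fill}, adjoining the vertices and edges in $R_j$ lowers the freedom count by $\ell(R_j)-3\chi(R_j)\geq0$. This number is at least 2 unless $R_j$ is a disc bounded by a 3-cycle or a 4-cycle. Let $m'$ of the regions be such \emph{short} discs. By sparsity and Lemma \ref{l:joints},
\begin{equation}\label{e:m}
2(m-m')\leq f(K)-\alpha\leq|S|+6(k-1).
\end{equation}
In view of \eqref{e:chi}, \eqref{e:m} and Lemma \ref{l:joints}, it remains to show that $m'=O(k-1)$. Let $R$ be a short disc.

Suppose that $R$ is bounded by a 3-cycle. This avoids $S$, because the pairs are nonadjacent. By Lemma \ref{l:disc}, $R$ is a face of $G$. It lies in no child, so its three edges lie in different children and its vertices are joints.

Suppose that $R$ is bounded by a 4-cycle avoiding $S$. Adjoining its vertices and edges to $K_0$ lowers the freedom count by 1. So there are at most $f(K_0)-\alpha\leq6(k-1)$ discs of this kind.

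Otherwise $R$ is bounded by a cycle $ava'x$ with $v\in S$. Here $x\notin S$, because the pairs are distinct. Let $B$ be a child containing $a$ and $a'$. If no child contains both edges $ax$ and $xa'$, then $x\notin B$ and both $a$ and $x$ are joints.

Finally suppose that a child $B'$ contains $a$, $x$ and $a'$. Let $H$ consist of $G[B']$, the path $ava'$, and the vertices and edges in $R$. Then $f(H)=\alpha+1-1=\alpha$. So $H$ is an induced subgraph, and its vertex set is heavy and lies in no child. By Lemma \ref{l:generate} it contains every uncovered vertex, and hence $S=\{v\}$. Now $v$ has a neighbour $y\in Z$ on the side of the path $ava'$ away from $R$. The edge $vy$ is not in $H$, so $y\notin V(H)$, and $y$ lies in a child other than $B'$. Thus $k\geq2$, and there are at most 2 discs of this last kind.

Every other short disc has been counted or has an edge between joints on its boundary. There is no such edge if $k=1$ and there are at most $18k$ if $k\geq2$. Each borders at most 2 discs, and so $m'=O(k-1)$.
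\end{proof}

\begin{cor}\label{c:pairs}
$\sum_Z|P_Z|=O(g+h)$.
\end{cor}

\begin{proof}
We may assume that $\T\neq\{V\}$. If $Z$ is a leaf then $P_Z=\emptyset$, and $\chi(Z)\leq\kappa(Z)$ because $\Sigma_Z\neq\M$. Sum the inequality of Lemma \ref{l:pairs} over the other nodes. The Euler characteristics telescope, and by \eqref{e:branch} and \eqref{e:chiV},
\[
\sum_Z|P_Z|\leq2\sum_Z\kappa(Z)+2(g+h)+O(g).
\]
Since $G$ is connected, $\kappa(V)=0$. If $\alpha\geq1$ then tight sets induce connected graphs, so $\sum_Z\kappa(Z)$ is the number of leaves, which is $O(g)$. If $\alpha\leq0$ then each component of a tight set has $f\leq0$ and is nonplanar. In this case nodes that are not nested are disjoint, so the components counted by $\sum_Z\kappa(Z)$ are disjoint. By Theorem \ref{t:additive} there are at most $g$ of them.
\end{proof}

\section{The size of contraction-minimal graphs}\label{s:main}

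\begin{thm}\label{t:sparse}
There is an absolute constant $C_0$ with the following property. Let $\alpha\leq6$ be an integer and let $G$ be a contraction-minimal $(3,\alpha)$-sparse cellular graph in a surface of Euler genus $g$, with holes of total length $b$. If $g+b>0$ then $G$ has at most $C_0(g+b)$ vertices.
\end{thm}

\begin{proof}
We may assume that $|V|\geq5$. Let $A$ be the union of the set $A_0$ of Lemma \ref{l:crossing}, the sets $A_Z$, and all the pairs in the sets $P_Z$. By \eqref{e:branch} and Corollary \ref{c:pairs}, $|A|=O(g+h)$. We claim that every light vertex $v$ lies in $A$ or has two neighbours in $A$.

By Lemma \ref{l:crossing} we may assume that no two chords at $v$ cross. Let $Z$ be the smallest node that contains $v$ and $N(v)$.

Suppose first that the witness $X$ of some implied chord $\{a,a'\}$ at $v$ is not contained in $Z$. Let $Z'$ be the smallest node containing $Z\cup X$, and let $B$ be the child of $Z'$ that contains $Z$. Then $X\cap B$ is a proper subset of $X$ containing $a$ and $a'$. By the minimality of $X$ it is not tight, and so $X\cap B=\{a,a'\}$. Each of $a,a'$ has a neighbour in $X\backslash B$. By Lemma \ref{l:thin}, both lie in $A_{Z'}$.

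So we may assume that $Z$ contains the witnesses of all the implied chords at $v$. Suppose that $v$ lies in a child $B$ of $Z$. Then $B$ contains at least three neighbours of $v$, but not all of them. By Proposition \ref{p:local}(ii) some implied chord at $v$ has an end $a\notin B$. If $X$ is its witness then the edge $va$ counts in $c(X,B)$, and so $X$ meets $B$ thinly. By Lemma \ref{l:thin}, $v\in A_Z$.

Finally suppose that $v$ is uncovered. By Proposition \ref{p:local}(i) there is an implied chord at $v$. Its witness omits $v$ and so lies in a child of $Z$, by Lemma \ref{l:generate}. Thus $v$ is new at $Z$, and two of its neighbours form a pair in $P_Z$. This proves the claim.

By Lemma \ref{l:twonbrs} there are $O(g+h)$ light vertices. At most $b$ vertices lie on holes, and $h\leq b$, so $O(g+b)$ vertices have degree at most 6. On the other hand $f(G)\geq6-3g$ by \eqref{e:euler}, and therefore
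\[
|V|-6g\leq|V|+2f(G)=\sum_{v\in V}(7-\deg v)\leq6\,|\{v:\deg v\leq6\}| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Since $b\geq4h$, equation \eqref{e:euler} gives
\[
b\leq4(b-3h)=4(3g+\alpha-6)\leq12g .
\]
So we may take $C=13C_0$.
\end{proof}

Thus every graph in $\F(\M,\alpha)$ is obtained by vertex splitting from a graph in $\F(\M,\alpha)$ with at most $Cg$ vertices. Vertex splitting preserves generic minimal rigidity in $\bR^3$, by Whiteley \cite{whi}. So a graph in $\F(\M,6)$ that fails to be generically rigid can be contracted to one with at most $Cg$ vertices that also fails.

\subsection{Lower bounds}
A cellular graph has at least one face, so $|E|\geq|V|+g-1$. Hence every graph in $\F(\M,\alpha)$ has
\[
|V|\geq(g+\alpha-1)/2 .
\]
The first example shows that, for fixed $\alpha$, these families are nonempty once $g$ is large. So the order of the bound in Theorem \ref{t:main} cannot be improved.

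\begin{example}\label{e:many} {\bf Graphs with a single hole.}
Let $g\geq2$ and $m=\lfloor g/2\rfloor$. Start with a 3-cycle $xyz$ in the sphere, if $g$ is even, or with an essential 3-cycle $xyz$ in the projective plane, if $g$ is odd. Select a face $W$ and repeat the following step $m$ times. Choose a corner of $W$ at each of $x,y,z$. Replace $W$ by a punctured torus or Klein bottle, and place in it a new vertex, joined to the three corners by edges that cut this surface into a single disc. This disc is the new $W$. The step is possible because the graph with two vertices and three parallel edges has one-face cellular embeddings in the torus and in the Klein bottle.

Any surface $\M$ of Euler genus $g$ can be reached in this way. The graph is $(3,6)$-tight, being built from $K_3$ by adding vertices of degree 3. It has at most one triangular face and so is contraction-minimal. If $m\geq7-\alpha$, then joining one new vertex to $6-\alpha$ others across $W$ gives a graph in $\F(\M,\alpha)$.
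\end{example}

\begin{cor}\label{c:number}
The number of contraction-minimal graphs in $\F(\M,6)$ is $g^{\Theta(g)}$ as $g\to\infty$.
\end{cor}

\begin{proof}
A cellular graph with $e$ edges is determined by three involutions on its $4e$ flags. So the upper bound follows from Theorem \ref{t:main}. At step $j$ of Example \ref{e:many} there are at least $j^3$ choices of corners. With the vertices labelled, all the choices can be recovered from the cyclic orders of the edges at $x,y,z$, and each of these orders is determined by the embedded graph up to reversal. So there are at least $(m!)^3/(8(m+3)!)$ different embedded graphs.
\end{proof}

\begin{example}\label{e:seven} {\bf Minimal graphs with $7g$ vertices.}
We show that for each odd $g$ the nonorientable surface of Euler genus $g$ carries a contraction-minimal $(3,6)$-tight graph with $7g$ vertices and with a face bounded by a 4-cycle.

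For $g=1$, embed $K_{3,3}$ in the projective plane with one hexagonal and three quadrilateral faces, and join a new vertex to the six vertices of the hexagon. This $(3,6)$-tight graph appears in \cite{kas-pow}. Only the six new edges lie on two triangular faces, and each of them is on a nonfacial 3-cycle, so the graph is contraction-minimal.

Let $P$ be the graph of the cuboctahedron in the sphere, viewed with a top triangle, an equatorial hexagon and a bottom triangle. It has three upper and three lower square faces, and every edge borders one square and one triangle. Let $G_1,G_2,G_3$ be contraction-minimal $(3,6)$-tight graphs, each with a face bounded by a 4-cycle. Remove these faces and the upper squares of $P$, and glue along the boundary cycles. The result is a simple cellular graph $G$ with $f(G)=6$, in which the lower squares are still faces. Its Euler genus and its number of vertices are the sums of those of $G_1,G_2,G_3$. So it suffices to show that $G$ is sparse and contraction-minimal.

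Note that a minimal set violating $(3,6)$-sparsity induces a graph of minimum degree at least 4. Let $P^*$ be $P$ with both diagonals added to each upper square, so that $f(P^*)=6$. Consider a minimal violating set in $P^*$. If it contains a bottom vertex then it contains all the bottom and equatorial vertices. Its freedom count is then at least $f(P^*)$, as each top vertex has four equatorial neighbours. Otherwise it consists of the nine top and equatorial vertices, which span 21 edges. Neither is a violation, so $P^*$ is sparse.

For $X\subseteq V(G)$ put $Q=X\cap V(P)$ and $X_i=X\cap V(G_i)$, and let $q_i=|X_i\cap Q|\leq4$. Then
\[
f_G(X)=f_{P^*}(Q)+\sum_i\big(f_{G_i}(X_i)-f(K_{q_i})\big),
\]
and each term of the sum is nonnegative. If $|Q|\geq3$ then $f_G(X)\geq6$. If $|Q|\leq2$ and $G[X]$ has minimum degree at least 4, then $|X_i|\geq3$ for some $i$. Since $f_{P^*}(Q)\geq f(K_{q_i})$, we again have $f_G(X)\geq6$. So $G$ is $(3,6)$-tight.

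An edge of a lower square borders a hole. An edge of an upper square lies in a tight set $V(G_i)$ that omits the third vertex of its triangle in $P$, so it has no contraction that is simple and sparse. Every other edge lies in some $G_i$, with the same two faces as before, and any obstacle to its contraction in $G_i$ is still present. Thus $G$ is contraction-minimal.
\end{example}

By comparison, Sulanke's construction \cite{sul} gives minimal triangulations of these surfaces with $\lfloor11g/2\rfloor$ vertices. We know of no contraction-minimal $(3,6)$-tight graph with $g\geq1$ that has more than $7g$ vertices, and we leave open the question of whether $7g$ is an upper bound.

\end{document}
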